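\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\sph}{\mathbb S}
\newcommand{\cm}{\mathcal M}
\newcommand{\cl}{\mathcal L}
\newcommand{\cv}{\mathcal V}
\newcommand{\gs}{\sigma}
\newcommand{\gt}{\tau}
\newcommand{\gG}{\Gamma}
\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\obdim}{\operatorname{obdim}}
\newcommand{\sal}{\operatorname{Sal}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\Lk}{\operatorname{Lk}}
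\newcommand{\vertex}{\operatorname{Vert}}
\numberwithin{equation}{section}

\begin{document}
\title{Artin groups of maximal action dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an Artin group whose nerve $L$ has dimension $d\ge1$. We decide exactly when $BA$ has a manifold model of dimension less than the general position bound $2d+2$. For $d\neq2$ this happens if and only if $H_d(L;\zz/2)=0$, as conjectured by Davis, Le and Schreve. For $d=2$, where the question was open even for right-angled Artin groups, the answer is different: it happens if and only if $H^2(L;\zz)=0$. The reason is a new obstruction to actions on contractible $5$-manifolds which, unlike the van Kampen obstruction, exists at every prime.
\smallskip

\noindent\textbf{AMS classification numbers}. Primary: 20F36, 20F65, 57S30, 57Q35. Secondary: 20E18, 57R67.
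\end{abstract}

\section*{Introduction}
The \emph{action dimension} of a torsion-free group $\pi$, denoted $\actdim\pi$, is the least dimension of a contractible manifold on which $\pi$ acts freely and properly. Equivalently, it is the least dimension of a manifold homotopy equivalent to $B\pi$. If $B\pi$ is an $n$-complex, general position gives $\actdim\pi\le2n$. The standard lower bound is the \emph{obstructor dimension}, $\obdim\pi$, which Bestvina, Kapovich and Kleiner \cite{bkk} defined by means of the mod $2$ van Kampen obstruction.

Let $(W,S)$ be a Coxeter system with $S$ finite, let $A$ be its Artin group, and let $L$ be its \emph{nerve}: the simplices of $L$ are the nonempty subsets of $S$ which generate finite subgroups of $W$. Put $d=\dim L$. The Salvetti complex of $A$ has dimension $d+1$. The $K(\pi,1)$-Conjecture, recently proved in general in \cite{oai}, says that it is a model for $BA$. So $\actdim A\le2d+2$, and the basic problem is to say when equality holds.

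For right-angled Artin groups (RAAGs) this problem was studied by Avramidi, Davis, Okun and Schreve \cite{ados}. They proved that equality holds if $H_d(L;\zz/2)\neq0$, and they proved the converse for $d\neq2$. Davis and Huang \cite{dh} extended the first statement to all Artin groups. In the other direction, Le \cite{le} and Davis, Le and Schreve \cite{dls} showed that $\actdim A\le2d+1$ if $L$ embeds in a contractible $d$-complex; for $d\ne 2$ this means that $H^d(L;\zz)=0$. Two cases remained. The first is when $H^d(L;\zz)$ is a nontrivial group of odd order and $d\ge3$. Here it is conjectured in the introduction to \cite{dls} that $\actdim A\le2d+1$. The second is $d=2$. We settle both.

\begin{mainthm}\textup{(Theorem~\ref{t:main}).}
Let $A$ be an Artin group whose nerve $L$ has dimension $d\ge1$.
\begin{enumerate}[\upshape(1)]
\item If $d\neq2$, then $\actdim A=2d+2$ if and only if $H_d(L;\zz/2)\neq0$.
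\item If $d=2$, then $\actdim A=6$ if and only if $H^2(L;\zz)\neq0$, that is, if and only if $H_2(L;\zz/p)\neq0$ for some prime $p$.
\end{enumerate}
\end{mainthm}

Thus odd torsion in the top cohomology of the nerve is irrelevant in every dimension but one. For example, let $A$ be the RAAG on a flag triangulation of $S^1\cup_3D^2$ and let $F_2$ be free of rank $2$. Then
\[
\obdim A=5,\qquad\actdim A=6,\qquad\actdim(A\times F_2)=7
\]
(Corollary~\ref{c:gap}). So, already for RAAGs, the method of \cite{bkk} does not always compute the action dimension, and the action dimension is not additive under products. Under a mild local hypothesis on $L$, the Main Theorem gives the exact value of $\actdim A$ (Corollary~\ref{c:exact}). We do not determine the value when it is less than $2d+1$.

The principal new ingredient is the lower bound in (2). Suppose $A$ acts on a contractible $5$-manifold. A standard abelian subgroup of rank $3$ gives a flat of codimension two, so the complement of this flat carries a family of rank one local systems $\cl_t$. A pair of half-flats attached to the flat has a twisted linking number, which is a function of $t$ with a simple pole at $t=1$. We prove that these functions satisfy a quadratic identity. Given a mod $p$ cycle in $L$, the identity would produce an isomorphism between the multiplicative and additive formal groups in characteristic $p$, and there is none.

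Obstructions beyond van Kampen's to PL embedding certain $2$-complexes in $\rr^4$ were found by Freedman, Krushkal and Teichner \cite{fkt}, and by Avramidi and Nguyen Phan \cite{anp}, whose examples answer a question raised in \cite{aos}. From these papers we take the idea that the fundamental group of a codimension two complement can be treated as a free group after nilpotent completion. Our passage to the coarse setting is a local form of the coarse Alexander duality of Kapovich and Kleiner \cite{kk}. The quadratic identity has the form of the scalar associative Yang--Baxter equation, cf.\ \cite{pol}.

The lower bound occupies Sections~\ref{s:complements} and \ref{s:obstruction}. The upper bounds are proved in Section~\ref{s:thick}, which is independent of them. We use \cite{oai} only to identify the Salvetti complex with $BA$.

\section{Preliminaries}
\subsection{Salvetti complexes}\label{ss:sal}
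We identify a simplex with its vertex set. For $\gs\in L$, let $W_\gs$ and $A_\gs$ be the corresponding special subgroups. The Salvetti complex $\sal S$ has one cell of dimension $|\gs|$ for each $\gs\in L\cup\{\emptyset\}$, and the cells indexed by subsets of $\gs$ form a subcomplex $\sal\gs$. Let $\cc^\gs$ be the complexified reflection representation of $W_\gs$, with the simple roots as coordinates. Both $\sal\gs$ and the space of free orbits in $\cc^\gs/W_\gs$ are models for $BA_\gs$, by \cite{bri,del,sal}.

Write $\cone L$ for the order complex of $L\cup\{\emptyset\}$. For $x\in\cone L$, let $\gs(x)$ be the least element of the chain which carries $x$. Put
\begin{equation}\label{e:X}
X=\{(x,e)\in\cone L\times\sal S\mid e\in\sal\gs(x)\},
\end{equation}
and let $X_0$ be the part of $X$ lying over $L$. Then $X$ is a finite complex of dimension $d+1$, and $X=X_0\cup_L\cone L$, where $L$ is identified with $L\times\sal\emptyset$. The projection $X\to\sal S$ is a homotopy equivalence, since over each open cell it is a product with a cone.

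\subsection{Configurations of flats}\label{ss:flats}
The \emph{octahedralization} $OL$ of a finite complex $L$ has vertices $v^+,v^-$ for each vertex $v$ of $L$; its simplices are the simplices of $L$ with signs attached to their vertices. Each simplex of $OL$ determines a closed orthant in $\rr^{\vertex L}$. For a subcomplex $Z$ of $OL$, let $CZ$ be the union of the origin and the orthants of $Z$. Let $\zz^{OL}$ be the set of integer points of $C(OL)$. A map $\varphi:\zz^{OL}\to\pi$ is a \emph{coarse embedding} if, on any set of pairs $(v,w)$, the function $\varphi(v)^{-1}\varphi(w)$ takes finitely many values exactly when $w-v$ does.

Davis and Huang \cite[\S1.2]{dh} define a subdivision $L_\oslash$ of the nerve, which is a flag complex. Its vertices are the irreducible spherical subsets $T$ of $S$. If two vertices are adjacent, then the corresponding elements $\Delta_T^2$ of the pure Artin group $PA$ commute. (Here $\Delta_T$ is the Garside element of $A_T$.)

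\begin{lemma}\label{l:flats}\textup{(cf.\ \cite{dh}).}
The formula $\varphi(v)=\prod_T\Delta_T^{2v_T}$ defines a coarse embedding $\zz^{OL_\oslash}\to A$.
\end{lemma}
\begin{proof}
Let $u$ be the restriction of $v$ to the intersection of the supports of $v$ and $w$. Then $\varphi(v)^{-1}\varphi(w)=\varphi(u-v)\varphi(w-u)$, which takes finitely many values if $w-v$ does. Conversely, the $\Delta_T^2$ are linearly independent in the abelianization of $PA$ \cite[Lemma 2.3]{dh}, so $\varphi(v)^{-1}\varphi(w)$ determines $w-v$.
\end{proof}

\subsection{Germs and their pro-$p$ groups}\label{ss:germs}
Fix a prime $p$. Until the end of Section~\ref{s:obstruction}, (co)homology has coefficients in $\ff_p$ unless others are shown.

A \emph{germ} $\cm$ in a manifold $M$ is a family of open sets such that the intersection of any two members contains a third. Put $H^*(\cm)=\varinjlim_{V\in\cm}H^*(V)$. A germ $\cm'$ \emph{refines} $\cm$ if each member of $\cm$ contains a member of $\cm'$. We identify germs which refine each other.

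If $H^0(\cm)=\ff_p$, then covering space theory applies to $\cm$. Indeed, the finite-sheeted coverings of members of $\cm$, with morphisms defined over smaller members, form a Galois category. For a base point take an ultrafilter on $M$ containing $\cm$; the fiber of a covering is then the ultraproduct of its fibers. Using only the coverings whose monodromy group is a $p$-group, we get a connected fundamental groupoid, which is functorial under refinement. Its vertex group is a pro-$p$ group $G(\cm)$.

\begin{lemma}\label{l:free}
Suppose $H^0(\cm)=\ff_p$ and $H^2(\cm)=0$. Then $G(\cm)$ is a free pro-$p$ group and $H^1(G(\cm))=H^1(\cm)$. If a refinement between two such germs induces an isomorphism on $H^1$, then it induces an isomorphism of groups.
\end{lemma}
\begin{proof}
Both groups $H^1$ classify $\zz/p$-coverings. A class in $H^2(G(\cm))$ comes from a central extension of a finite quotient. If the class vanishes in $H^2(\cm)$, then the corresponding covering lifts to this extension, so the class is zero. Hence $H^2(G(\cm))=0$. Now apply \cite[\S I.4.2]{serre}.
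\end{proof}

Let $\kk=\ff_p((\varpi))$ and $U=1+\varpi\ff_p[[\varpi]]$. The group $U$ is a torsion-free $\zz_p$-module, where $\zz_p$ means the $p$-adic integers. A \emph{local system} on $\cm$ is a continuous functor from the fundamental groupoid to finite dimensional $\kk$-vector spaces. A \emph{torsor} under a rank one local system $\cl$ is a continuous functor to affine lines with linear part $\cl$; it is the set of splittings of an extension of the trivial system by $\cl$. After a choice of base point these are linear or affine actions of $G(\cm)$, and their \emph{sections} are the fixed points.

\section{Complements of flats}\label{s:complements}
In this section and the next, $L$ is a finite $2$-dimensional flag complex and $K=OL$. We suppose that $\pi$ acts freely and properly on a contractible $5$-manifold $M$ without boundary, and that $\varphi:\zz^{OL}\to\pi$ is a coarse embedding. We will see that complements in $M$ behave homologically as though $K$ were embedded in $S^4$.

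\subsection{Coarse inverses}
Choose an invariant proper metric on $M$ (see \cite{amn}) and a point $x_0\in M$. Every ball about $x_0$ contracts in a larger ball. So, by induction on skeleta, $v\mapsto\varphi(v)x_0$ extends to a map $h:CK\to M$ under which the unit cubes have uniformly bounded images. Then $d(hv,hw)$ and $|v-w|$ are each bounded in terms of the other. For a subcomplex $Z$ of $K$, let $N_r(Z)$ be the closed $r$-neighborhood of $h(CZ)$.

\begin{lemma}\label{l:inverse}
There are a map $\rho_Z:M\to CZ$ and a homotopy $H_Z$ from the identity of $M$ to $h\rho_Z$ with the following property. If $v\in CZ$ and $d(x,hv)\le r$, then $|\rho_Z(x)-v|$ and the diameter of $H_Z(x\times[0,1])$ are bounded in terms of $r$.
\end{lemma}
\begin{proof}
Take a locally finite partition of unity $\{\chi_j\}$ subordinate to unit balls with centers $x_j$. Choose $v_j\in CZ$ with $hv_j$ as near as possible to $x_j$. Let $\rho_Z$ be $\sum\chi_jv_j$ followed by a Lipschitz retraction of $\rr^{\vertex L}$ onto the polyhedral cone $CZ$. If $\chi_j(x)\neq0$, then $d(hv_j,hv)\le2r+2$, which gives the first bound. Since $M$ is a model for $E\pi$, the two projections $M\times M\to M$ are equivariantly homotopic. Define $H_Z$ by applying such a homotopy to $(x,h\rho_Z(x))$. For $x\in N_r(Z)$ these pairs lie in a $\pi$-cocompact set, which gives the second bound.
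\end{proof}

\subsection{Local Alexander duality}
For a simplex $\gs$ of $K$, let $B_\gs$ be the subcomplex of simplices which do not contain $\gs$. Call an open set $V\subset M$ \emph{$\gs$-large} if for each $r$ there is an $R$ with $N_r(K)-N_R(B_\gs)\subset V$. Define germs
\[
\cm(Z)=\{M-N_r(Z)\}_{r>0},\qquad\cm_\gs(Z)=\{V-N_r(Z)\mid V\text{ is $\gs$-large},\ r>0\}.
\]
We think of these as the complement of $Z$ and the complement of $Z$ near $\gs$. Two properties follow from the definitions.
\begin{itemize}
\item $\cm_\gs(Z)$ refines $\cm(Z)$, and both germs become finer when $\gs$ or $Z$ is enlarged.
\item If $Z$ and $Z'$ \emph{agree near $\gs$}, meaning that they have the same simplices containing $\gs$, then $\cm_\gs(Z)=\cm_\gs(Z')$.
\end{itemize}

\begin{proposition}\label{p:duality}
There are isomorphisms, compatible with these refinements,
\[
\widetilde H^i(\cm(Z))\cong\widetilde H_{3-i}(Z),\qquad\widetilde H^i(\cm_\gs(Z))\cong H_{3-i}(Z,Z\cap B_\gs).
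\]
\end{proposition}
\begin{proof}
Write $H^{BM}$ for Borel--Moore homology. By Lemma~\ref{l:inverse}, $\rho_Zh$ is a bounded distance from the identity of $CZ$, hence properly homotopic to it. Also, for $r'\gg r$, the inclusion $N_r(Z)\to N_{r'}(Z)$ is properly homotopic to $h\rho_Z$. So $h$ induces an isomorphism
\begin{equation}\label{e:bm}
\widetilde H_{*-1}(Z)=H^{BM}_*(CZ)\cong\varinjlim_rH^{BM}_*(N_r(Z)).
\end{equation}
For $V$ open in $M$, Poincar\'e duality gives
\begin{equation}\label{e:pd}
H^{i+1}(V,V-N_r(Z))\cong H^{BM}_{4-i}(V\cap N_r(Z)).
\end{equation}
Taking $V=M$ proves the first formula.

For the second, we first check that the germ of $\gs$-large sets is acyclic. Let $O_R$ be the set of points of $CK$ at distance $>R$ from $CB_\gs$. It consists of the points whose signed coordinates in the directions of $\gs$ all exceed $R$, so it is contractible. Given a $\gs$-large set $V$, choose $R$ with $h(O_R)\subset V$. By Lemma~\ref{l:inverse}, the set
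\[
\{x\mid\rho_K(x)\in O_R,\ H_K(x\times[0,1])\subset V\}
\]
is $\gs$-large, and it is null-homotopic in $V$.

It follows that $\widetilde H^i(\cm_\gs(Z))$ is the direct limit of the groups \eqref{e:pd}. For fixed $r$, the sets $V\cap N_r(Z)$ are cofinal with the sets $N_r(Z)-N_R(B_\gs)$. Since $CZ$ and $CB_\gs$ are unions of orthants, the sets $N_r(Z)\cap N_R(B_\gs)$ are cofinal with the sets $N_{r}(Z\cap B_\gs)$ as $r,R\to\infty$. Now apply \eqref{e:bm} to $Z$ and to $Z\cap B_\gs$, and use the exact sequence of a closed subset and the Five Lemma.
\end{proof}

Since $\dim Z\le2$, all these germs have $H^0=\ff_p$. Denote their groups by $G(Z)$ and $G_\gs(Z)$. From now on we compute these groups by Lemma~\ref{l:free} and Proposition~\ref{p:duality} without comment. For instance, $G(Z)$ is free if $H_1(Z)=0$, and $G_\gs(Z)$ is trivial if $\gs\notin Z$.

In particular, let $b$ be a vertex not in $Z$. A local system or torsor $\cv$ on $\cm(Z)$ has a \emph{fiber} $\cv_b$, namely its set of sections over $\cm_b(Z)$. If $\gt\cup b$ is a simplex, this is also its set of sections over $\cm_{\gt\cup b}(Z)$. So any section over $\cm_\gt(Z)$ has a \emph{value at $b$}.

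\section{An obstruction in codimension two}\label{s:obstruction}
\subsection{The linking cocycle}
Fix a triangle $f=\{1,2,3\}$ of $L$; its vertices are read modulo $3$. Let $\sph=Of$ be the octahedral $2$-sphere over $f$. Let $L-f$ be the full subcomplex of $L$ on the remaining vertices, regarded as a subcomplex of $K$ via $b\mapsto b^+$. For $j\in f$, let $\gG_j$ be the graph $\Lk(j)\cap(L-f)$. A vertex of $\gG_{j+1}\cap\gG_{j+2}$ is a \emph{flap of type $j$}. Since $L$ is flag and $2$-dimensional, such a vertex does not lie in $\gG_j$.

Fix an isomorphism $G(\sph)\cong\zz_p$, and with it a principal $\zz_p$-covering of $\cm(\sph)$. For $t\in U$, let $\cl_t$ be the associated rank one local system with monodromy $t$. Choose a point in the fiber of the covering at each vertex $b$ of $L-f$. This identifies $(\cl_t)_b$ with $\kk$ for all $t$, compatibly with $\cl_s\otimes\cl_t=\cl_{st}$. Comparing the chosen points over $\cm_{bb'}(\sph)$ for each edge $bb'$, we obtain the \emph{linking cocycle}
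\[
\ell\in Z^1(L-f;\zz_p).
\]
Parallel transport in $\cl_t$ along an edge path $\gamma$ is multiplication by $t^{\ell(\gamma)}$.

Suppose $Z\supset\sph$. A simplex $\gt$ of $\sph$ is \emph{regular} for $Z$ if $Z$ and $\sph$ agree near $\gt$. In that case $G_\gt(Z)\to G(\sph)$ is an isomorphism. So, for $t\neq1$, any $\cl_t$-torsor has a unique section $o_\gt$ over $\cm_\gt(Z)$. By uniqueness, $o_\gt$ restricts to $o_{\gt'}$ whenever $\gt\subset\gt'\in\sph$. \emph{From now on, $t\neq1$.}

\subsection{Walls, residues and jumps}
A \emph{wall} is a subcomplex $D$ of $K$ which is a $2$-disk with $D\cap\sph=\partial D$. Label the two sides of $\partial D$ in $\sph$ by $+$ and $-$, and put $Z=\sph\cup D$. The group $G(Z)$ is free of rank $2$. The local groups at regular simplices on the two sides supply elements $x_\pm\in G(Z)$ which map to $1\in G(\sph)$. If $\gt$ is an interior simplex of $D$, then $G_\gt(Z)\cong\zz_p$, and this group maps trivially to $G(\sph)$ because $G_\gt(\sph)$ is trivial.

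The group $H_1(G(Z))$ is dual to $H_2(Z)$. Up to nonzero scalars, $x_+$, $x_-$ and a generator of $G_\gt(Z)$ record the coefficients of a $2$-cycle on the three disks bounded by $\partial D$. The class $x_+-x_-$ is nonzero and vanishes on $H_2(\sph)$. Hence $G_\gt(Z)$ has a generator $m$, unique up to $p$th powers, with
\begin{equation}\label{e:meridian}
m=x_+-x_-\quad\text{in }H_1(G(Z)).
\end{equation}
We call $m$ the \emph{meridian}. The elements $x_-$ and $m$ freely generate $G(Z)$.

Let $c\in L-f$ be a vertex of $\gt$. The meridian acts on any $\cl_t$-torsor over $\cm_\gt(Z)$ as translation by an element of $(\cl_t)_c=\kk$, called the \emph{residue} at $c$. It is well defined because $\kk$ has characteristic $p$. Using the fixed point of $x_-$ as origin, we see that an $\cl_t$-torsor on $\cm(Z)$ is determined by its residue at $c$, and that every residue occurs.

A flap $c$ of type $j$ gives the wall $D_c=c*O\{j+1,j+2\}$, with $j^+$ on its positive side. Let $\alpha_t(c)$ be the $\cl_t$-torsor on $\cm(\sph\cup D_c)$ with residue $1$.

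\begin{definition}
For a flap $c$ of type $j$ and a vertex $b$ of $\gG_j$, the \emph{jump} $J_t(b,c)\in\kk$ is the difference $o_{j^+}-o_{j^-}$ of the values at $b$ of these two sections of $\alpha_t(c)$.
\end{definition}

\begin{lemma}\label{l:jump}
Let $c$ be a flap of type $j$ and let $b$ be a vertex of $\gG_j$.
\begin{enumerate}[\upshape(a)]
\item $(1-t)J_t(b,c)\in U$.
\item If $\gamma$ is a path in $\gG_j$ from $b$ to $b'$, then $J_t(b',c)=t^{\ell(\gamma)}J_t(b,c)$. In particular, $\ell$ vanishes on loops in $\gG_j$.
\item Suppose $b$ is a flap of type $i$, $\{i,j,k\}=f$, and $v\in\{k^+,k^-\}$. If an $\cl_t$-torsor on $\cm_v(\sph\cup D_c)$ has residue $r$ at $c$, then $o_{vj^+}-o_{vj^-}=rJ_t(b,c)$ at $b$.
\end{enumerate}
\end{lemma}
In (c) the residue is computed at the edge $vc$ and the values at the edge $vb$.
\begin{proof}
(a) Base $x_\pm$ at $b$ by means of the edges $j^\pm b$. Identify $\alpha_t(c)_b$ with $\kk$, with origin $o_{j^-}$. Then $x_-$ acts as multiplication by $t$, and $m$ acts as translation by a $p$-adic power of $t$. So all of $G(\sph\cup D_c)$ acts on $\ff_p[[\varpi]]$, and modulo $\varpi$ it acts by translations. By \eqref{e:meridian}, $x_+$ acts by $\xi\mapsto t\xi+u$ with $u\in U$. Its fixed point $o_{j^+}$ is $u/(1-t)$.

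(b) If $bb'$ is an edge of $\gG_j$, then $j^\pm bb'$ are triangles of $K$. So transport along $bb'$ preserves the values of $o_{j^\pm}$. The last assertion holds because $J_t(b,c)\neq0$.

(c) The link of $v$ in $\sph\cup D_c$ is a theta graph, and $G_v(\sph\cup D_c)\to G(\sph\cup D_c)$ is an isomorphism. So the torsor is the restriction of $\alpha_t(c)$ scaled by $r$, and $o_{vj^\pm}$ is the restriction of $o_{j^\pm}$.
\end{proof}

\subsection{Two identities}
Part (b) says how $J_t(b,c)$ changes when $b$ is moved. We can also move $c$.

\begin{lemma}\label{l:move}
Let $b$ be a flap of type $i$ and let $\gamma$ be a path in $\gG_i$ from a flap $c$ to a flap $c'$. Then $J_t(b,c)=t^{\ell(\gamma)}J_t(b,c')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:jump}(b), applied to the flap $b$, $\ell$ vanishes on loops in $\gG_i$. So we may assume that $\gamma$ is embedded and $c\neq c'$. Let $c$ have type $j$, where $\{i,j,k\}=f$. Put $v=k^+$. Put $v'=k^-$ if $c'$ has type $j$, and $v'=j^+$ if $c'$ has type $k$. Prolong $\gamma$ by the edges $vc$ and $c'v'$, and let $D$ be the join of this arc with $\{i^+,i^-\}$. Then $D$ is a wall which does not contain $b$. It agrees with $D_c$ near $v$ and with $D_{c'}$ near $v'$.

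Take an $\cl_t$-torsor on $\cm(\sph\cup D)$ with nonzero residue. Let $r$ be its residue at $c$ with respect to the meridian of $D_c$, and define $r'$ similarly. The local groups at the vertices and edges of $\gamma$ are identified with each other, and generators of $\zz_p$ agree up to units. Hence $r'=\eta\,t^{\ell(\gamma)}r$ for some $\eta\in\ff_p^\times$.

Let $o_{\delta\epsilon}$ be the value at $b$ of the section at the regular edge $j^\delta k^\epsilon$. By Lemma~\ref{l:jump}(c), $rJ_t(b,c)=o_{++}-o_{-+}$. If $c'$ has type $j$, then $r'J_t(b,c')=o_{+-}-o_{--}$. In this case $j^+$ and $j^-$ are regular, so $o_{\delta+}=o_{\delta-}$. If $c'$ has type $k$, then $r'J_t(b,c')=o_{++}-o_{+-}$. In this case $j^-$ and $k^-$ are regular, so $o_{-+}=o_{--}=o_{+-}$. Either way $rJ_t(b,c)=r'J_t(b,c')$. Finally, $\eta=1$ by Lemma~\ref{l:jump}(a).
\end{proof}

The next lemma is the key to the argument.

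\begin{lemma}\label{l:three}\textup{(The Three Flap Lemma).}
Let $b,c,e$ be flaps of types $1,2,3$, respectively. If $s$, $t$ and $st$ lie in $U-\{1\}$, then
\[
J_s(b,c)\,J_t(b,e)=J_t(c,e)\,J_{st}(b,c)+J_s(e,c)\,J_{st}(b,e).
\]
\end{lemma}
\begin{proof}
Put $Z=\sph\cup D_c\cup D_e$. Since $H_1(Z)=0$, the group $G(Z)$ is free. So there is a local system $\cv$ on $\cm(Z)$ with a filtration $\cv^1\subset\cv^2\subset\cv$, whose successive quotients are $\cl_{st}$, $\cl_t$, $\cl_1$, such that the splittings of $\cv^2$ form the torsor $\alpha_s(c)$ and the splittings of $\cv/\cv^1$ form the torsor $\alpha_t(e)$. (These conditions prescribe all entries of a triangular $3\times3$ matrix except the corner entry, which we set equal to $0$ on free generators.)

For signs $\delta,\epsilon$, the edge $2^\delta3^\epsilon$ is regular for $Z$. Near it $\cv$ has a unique section lifting the section $1$ of $\cl_1$. Let $w_{\delta\epsilon}\in\cv_b$ be its value. The section $o_{2^\delta}$ of $\alpha_s(c)$ lifts $1\in(\cl_t)_b$ to a vector $n_\delta\in\cv^2_b$. Identifying $\cv^1_b$ with $\kk$, we have $n_+-n_-=J_s(b,c)$. We compute
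\[
\omega=w_{++}-w_{-+}-w_{+-}+w_{--}
\]
in two ways.

\smallskip\noindent\emph{Crossing $D_c$.} Near $3^\epsilon$ the complex $Z$ agrees with $\sph\cup D_c$. There the section $o_{3^\epsilon}$ of $\alpha_t(e)$ is a section of $\cv/\cv^1$, and its lifts to $\cv$ form an $\cl_{st}$-torsor on $\cm_{3^\epsilon}(Z)$. Let $r_\epsilon$ be the residue of this torsor. By Lemma~\ref{l:jump}(c),
\[
w_{+\epsilon}-w_{-\epsilon}=r_\epsilon J_{st}(b,c).
\]
On $\cm_c(Z)$ the systems $\cv^1$ and $\cv/\cv^1$ are constant. So the meridian acts on $\cv$ as $1+N$, where $N$ is a map of constant systems $\cv/\cv^1\to\cv^1$. We have $r_\epsilon=N(o_{3^\epsilon})$. Since $\alpha_s(c)$ has residue $1$, $N$ sends $1\in(\cl_t)_c$ to $1$. Hence $r_+-r_-=J_t(c,e)$, and
\begin{equation}\label{e:first}
\omega=J_t(c,e)J_{st}(b,c).
\end{equation}

\noindent\emph{Crossing $D_e$.} Near $2^\delta$ the complex $Z$ agrees with $\sph\cup D_e$. There $o_{2^\delta}$ defines a subsystem $\mathcal N_\delta\subset\cv^2$ complementary to $\cv^1$, and the splittings of $\cv/\mathcal N_\delta$ form an $\cl_{st}$-torsor. Let $r'_\delta$ be its residue. The vector $w_{\delta+}-w_{\delta-}\in\cv^2_b$ has image $J_t(b,e)$ in $\cv^2/\cv^1$. By Lemma~\ref{l:jump}(c), it has image $r'_\delta J_{st}(b,e)$ in $\cv^2/\mathcal N_\delta$. So
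\[
w_{\delta+}-w_{\delta-}=J_t(b,e)\,n_\delta+r'_\delta J_{st}(b,e).
\]
On $\cm_e(Z)$ the system $\cv^2$ is constant, and the meridian acts as $1+N'$ with $N':\cl_1\to\cv^2$. Since $\alpha_t(e)$ has residue $1$, the vector $N'(1)$ lifts $1\in(\cl_t)_e$; that is, it is a point of $\alpha_s(c)_e$. We have $r'_\delta=N'(1)-o_{2^\delta}$. Hence $r'_+-r'_-=-J_s(e,c)$, and
\begin{equation}\label{e:second}
\omega=J_t(b,e)J_s(b,c)-J_s(e,c)J_{st}(b,e).
\end{equation}
Compare \eqref{e:first} and \eqref{e:second}.
\end{proof}

\subsection{Calculation of the linking cocycle}
Form a graph $\gG$ from the disjoint union of $\gG_1$, $\gG_2$ and $\gG_3$ by adding, for each flap $c$ of type $j$, an edge $E_c$ from the copy of $c$ in $\gG_{j+1}$ to its copy in $\gG_{j+2}$. Regard $\ell$ as a cochain on $\gG$ which vanishes on the new edges. Let $\nu$ be the cochain which is $1$ on $E_c$ when $c$ has type $1$, and is $0$ on all other edges. For each $j$, a cycle $\gamma$ crosses the edges of type $j$ algebraically $\nu(\gamma)$ times. Thus $\nu$ is the winding number around $f$.

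\begin{proposition}\label{p:unit}
If $\nu\neq0$ in $H^1(\gG;\ff_p)$, then $\ell=\kappa\nu$ in $H^1(\gG;\zz_p)$ for some unit $\kappa\in\zz_p$.
\end{proposition}
\begin{proof}
Choose a closed edge path $\gamma$ with $\nu(\gamma)$ prime to $p$, and put $\kappa=\ell(\gamma)/\nu(\gamma)$. On the vertices of the circle parametrizing $\gamma$ there is a $\zz_p$-valued function $\theta$ with coboundary $\ell-\kappa\nu$. A \emph{crossing} $x$ is an occurrence in $\gamma$ of an edge $E_c$. Write $c_x$ for the flap, $\theta_x$ for the value of $\theta$ at the tail of $E_c$ in this occurrence, and $\omega_x=\pm1/\nu(\gamma)$ according to the direction in which $\gamma$ crosses it. For a vertex $b$ of $\gG_j$, put
\[
a_t(b,j)=\sum_{x\text{ of type }j}\omega_x\,t^{\theta_x}J_t(b,c_x).
\]
This is a function on the vertices of $\gG$. The weights $\omega_x$ in the sum add up to $1$, so Lemma~\ref{l:jump}(a) gives
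\begin{equation}\label{e:pole}
(1-t)\,a_t(b,j)\in U.
\end{equation}

\noindent\emph{Step 1: $\ell$ is cohomologous to $\kappa\nu$.} By Lemma~\ref{l:jump}(b), $a_t$ is multiplied by $t^{\ell}$ along each edge of $\gG_j$. Let $b$ be a flap of type $i$. By Lemma~\ref{l:move}, $t^\theta J_t(b,c)$ takes the same value at the flap $c$ where $\gamma$ enters $\gG_i$ and at the flap where it next leaves. Sum over all visits to $\gG_i$. Edges of type $i+2$ have their tails in $\gG_i$. Edges of type $i+1$ have their heads there, and at the head $\theta$ equals $\theta_x-\kappa$ for type $1$ and $\theta_x$ otherwise. We get
\[
a_t(b,i+2)=\begin{cases}a_t(b,i+1),&\text{if $i=1,2$;}\\ t^{-\kappa}a_t(b,i+1),&\text{if $i=3$.}\end{cases}
\]
So, around any closed path $\gamma'$, the nowhere vanishing function $a_t$ is multiplied by $t^{\ell(\gamma')-\kappa\nu(\gamma')}$. Hence $\ell(\gamma')=\kappa\nu(\gamma')$. Moreover, there is a constant $a(t)\in\kk^\times$ such that, along $\gamma$,
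\begin{equation}\label{e:along}
a_t=a(t)\,t^\theta\ \text{ in $\gG_1$ and $\gG_3$},\qquad a_t=a(t)\,t^{\theta-\kappa}\ \text{ in $\gG_2$}.
\end{equation}

\noindent\emph{Step 2: $\kappa$ is a unit.} Fix a crossing $z$ of type $1$ and put $b=c_z$. For crossings $x$, $y$ of types $2$, $3$, apply Lemma~\ref{l:three} to $b,c_x,c_y$. Multiply by $\omega_xs^{\theta_x}\omega_yt^{\theta_y}$ and sum. By \eqref{e:along}, $a_t(c_x,3)=a(t)t^{\theta_x}$ and $a_s(c_y,2)=a(s)s^{\theta_y-\kappa}$. So the result is
\[
a_s(b,2)\,a_t(b,3)=a(t)\,a_{st}(b,2)+s^{-\kappa}a(s)\,a_{st}(b,3).
\]
Also $a_u(b,2)=a_u(b,3)=a(u)u^{\theta_z-\kappa}$ for every $u\neq1$. Therefore the function $g=1/a$ satisfies
\[
g(st)=g(s)+s^{-\kappa}g(t).
\]
Take $t=1+\varpi$ and $s=t,t^2,\dots,t^{p-1}$. Since the characteristic is $p$,
\[
g(t^p)=g(t)\sum_{i=0}^{p-1}t^{-i\kappa}=g(t)\,(t^{-\kappa}-1)^{p-1}.
\]
By \eqref{e:pole}, $g(t)$ has valuation $1$ and $g(t^p)$ has valuation $p$. So $t^{-\kappa}-1$ has valuation $1$, which means that $p$ does not divide $\kappa$.
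\end{proof}

\begin{Theorem}\label{t:lower}
Let $L$ be a finite $2$-dimensional flag complex with $H^2(L;\zz)\neq0$. If $\zz^{OL}$ coarsely embeds in $\pi$, then $\actdim\pi\ge6$.
\end{Theorem}
\begin{proof}
Suppose not. After deleting the boundary and multiplying by a euclidean space, we have a $5$-manifold $M$ as in Section~\ref{s:complements}. Choose $p$ so that $H_2(L;\ff_p)=\operatorname{Hom}(H^2(L;\zz),\ff_p)$ is nonzero. Choose a $2$-cycle $z$ and a triangle $f$ on which $z$ has coefficient $1$. Write
\[
z=[1,2,3]+\sum_j\ \sum_{c\text{ of type }j}z_c\,[j+1,j+2,c]+\sum_jj*y_j+z',
\]
where $y_j$ is a $1$-chain in $\gG_j$ and $z'$ is a $2$-chain in $L-f$. Consider the chain $y=\sum y_j-\sum z_cE_c$ in $\gG$. The vanishing of $\partial z$ on the edges with exactly one vertex in $f$ says that $y$ is a cycle. Its vanishing on $[2,3]$ says that $\nu(y)=1$. Its vanishing on $L-f$ says that $\sum y_j=-\partial z'$, so $\ell(y)=0$ in $\ff_p$. This contradicts Proposition~\ref{p:unit}.
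\end{proof}

\section{Thickening the Salvetti complex}\label{s:thick}
Again let $L$ be the nerve of $(W,S)$, and put $n=d+1$. Manifolds and bundles in this section are PL. Recall from subsection~\ref{ss:sal} that $\sal S\simeq X=X_0\cup_L\cone L$.

\subsection{Away from the cone point}
The gluing method of \cite{le,dls} thickens $X_0$ in dimension $2n-1$. We need to control the tangent bundle of such a thickening, so we give a different, explicit construction.

\begin{proposition}\label{p:M0}
The complex $X_0$ is homotopy equivalent to a $(2n-1)$-manifold $M_0$ whose stable tangent bundle pulls back to a trivial bundle on $L$.
\end{proposition}
\begin{proof}
\emph{Step 1: a chamber containing $L$.} Identify $S$ with a set of real numbers. Let $\mathbb A$ be the $2n$-dimensional affine space of real polynomials $q$ of degree $\le2n$ with $\int_0^1q=1$. Define $u,v:\mathbb A\to\rr^S$ by $u_s(q)=q(s)$ and $v_s(q)=q'(s)$. A subscript $\gs$ will denote the set of coordinates indexed by $\gs$. Put $\gs(q)=\{s\mid q(s)=0\}$ and
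\[
Q=\{q\in\mathbb A\mid u(q)\ge0,\ \gs(q)\in L\cup\{\emptyset\}\}.
\]
For any $\gt\subset S$, let $b_\gt$ be the multiple of $\prod_{s\in\gt}(x-s)^2$ with integral $1$. If $\gs\in L$, then $b_\gs\in Q$, and by Hermite interpolation $u_\gs,v_\gs$ are part of an affine coordinate system $(u_\gs,v_\gs,z)$ on $\mathbb A$.

The vectors $(b_\gt(s))_{s\in S}$, for $\gt\subsetneq S$, span the rays of a derived subdivision of the orthant $[0,\infty)^S$. It follows that $\gs\mapsto b_\gs$ extends linearly to an embedding of the barycentric subdivision of $L$ in $Q$, under which the two meanings of $\gs(\,\cdot\,)$ agree. Let $\psi:[0,\infty)^S\to\rr^S$ be linear on each cone of the subdivision and send $(b_\gt(s))_s$ to $(b'_\gt(s))_s$. Then $v=\psi\circ u$ on $L$, and $\psi_s$ vanishes where $u_s=0$. Near a point of the orthant with zero set $\gs$, only rays with $\gt\subset\gs$ or $\gt\supset\gs$ occur. So there $\psi_\gs$ is a function of $u_\gs$ alone.

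\smallskip\noindent\emph{Step 2: an orbifold containing $L$.} Let $W$ act on $\rr^S$ by the geometric representation, with the simple roots $\alpha_s$ as basis and with invariant form $B$. Put $\eta_s(y)=B(\alpha_s,y)$ and
\[
\widehat P=\{(q,y)\in Q\times\rr^S\mid v_s(q)-\psi_s(u(q))=u_s(q)\,y_s\text{ for all }s\}.
\]
The group $W_\gs$ changes only the coordinates $y_\gs$. So we can form the quotient $P$ of $\widehat P$ by the relation $(q,y)\sim(q,wy)$ for $w\in W_{\gs(q)}$. Let $\Sigma\subset P$ be the set where $y$ has nontrivial stabilizer in $W_{\gs(q)}$. It contains $L=L\times0$.

Consider a point $(q^0,0)$ of $L$ and put $\gs=\gs(q^0)$. Near it, $(u_\gs,y_\gs,z)$ are coordinates on $\widehat P$. Indeed, the equations with $s\in\gs$ determine $v_\gs$, hence $q$, and the others express the remaining $y_s$ as Lipschitz functions of $q$. For fixed $(u_\gs,z)$, the map $y_\gs\mapsto\eta_\gs$ is an invertible linear map plus a term with Lipschitz constant $O(|u_\gs|)$. So $(u_\gs,\eta_\gs,z)$ also are coordinates near the point. Since $[0,\infty)^\gs$ is a strict fundamental domain for $W_\gs$ on $\rr^\gs$, the map $(q,y)\mapsto(u_\gs+i\eta_\gs,z)$ descends to a semialgebraic chart from $P$ to
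\[
(\cc^\gs/W_\gs)\times\rr^{2n-2|\gs|}.
\]
In this chart $\Sigma$ is the set of nonfree orbits.

\smallskip\noindent\emph{Step 3: the manifold.} The space $P$ is semialgebraic \cite{bru}. Triangulate a compact neighborhood of $L$ so that $L$, $\Sigma$ and the complement of $P^+=\{u_s>0\text{ for all }s\}$ are full subcomplexes. Semialgebraically homeomorphic polyhedra are PL homeomorphic \cite{sy}, so $P-\Sigma$ is a PL $2n$-manifold near $L$. Let $N$ be a small derived neighborhood of $L$, with frontier $\partial N$, and put $M_0=\partial N-\Sigma$. Since $L\subset\Sigma$, we have $N-\Sigma\cong M_0\times(0,1]$, and $M_0$ is a $(2n-1)$-manifold.

Up to homotopy, $N-\Sigma$ is the homotopy colimit, over the simplices $\beta$ of the triangulation of $L$, of the sets $V_\beta=(\text{open star of }\beta)-\Sigma$. Let $\gs$ be the value of $\gs(q)$ in the interior of $\beta$. By the charts, $V_\beta$ is a model for $BA_\gs$ and $V_\beta\cap P^+$ is contractible. Use these contractible sets as base points. The Artin generator for $s$ is the loop which runs in $P^+$ to a point $(q,y)$ with $\gs(q)=\{s\}$ and $\eta_s(y)>0$, and returns from $(q,sy)$. This description does not depend on the chart, so the inclusions among the $V_\beta$ induce the standard maps $A_\gt\to A_\gs$. The preimages in $X_0$ of the open stars in $L$ form a diagram of pointed aspherical spaces with the same diagram of fundamental groups. Therefore
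\[
(N-\Sigma,\,N\cap P^+)\simeq(X_0,L).
\]
Finally, $P^+$ projects homeomorphically onto an open subset of $\mathbb A$, so its tangent bundle is trivial.
\end{proof}

\subsection{Attaching cells of odd order}
The van Kampen class has order at most $2$ because euclidean space has a reflection. The same symmetry gives the following general result.

\begin{proposition}\label{p:odd}
Let $(X,X_0)$ be any finite CW pair of dimension $\le n$, where $n\ge4$, $X$ is connected and $\pi=\pi_1(X)$. Suppose that
\begin{itemize}
\item $H^n(X,X_0;\zz\pi)$ is annihilated by an odd integer $m$;
\item $X_0$ is homotopy equivalent to a $(2n-1)$-manifold $M_0$ whose stable tangent bundle extends to a stable bundle $\xi$ over $X$.
\end{itemize}
Then $X$ is homotopy equivalent to a $(2n-1)$-manifold.
\end{proposition}

Put $k=n-1\ge3$. A \emph{$\xi$-manifold} is a manifold with a map to $X$ and a stable isomorphism of its tangent bundle with the pullback of $\xi$. We recall some facts from \cite[Theorems 1.1 and 5.2]{wall}. Let $F$ be a connected $\xi$-manifold of dimension $2k$ with $\pi_1(F)\cong\pi$. Each element of $\pi_{k+1}(X,F)$ determines a regular homotopy class of immersions $S^k\times D^k\to F$. The intersection and self-intersection numbers $(\lambda,\mu)$ of these immersions make up a $(-1)^k$-quadratic form over $\zz\pi$. A finite set of elements on which $\lambda$ and $\mu$ vanish is represented by disjoint embeddings. Finally, $\lambda$ and $\mu$ vanish on classes represented by disks in a $\xi$-manifold having $F$ in its boundary, since the double arcs of the disks pair off the double points (cf.\ the proof of \cite[Lemma 5.7]{wall}).

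\begin{proof}
Let $Y$ and $Y_0$ be the $k$-skeleta of $X$ and $X_0$. By general position we can build a $2k$-dimensional $\xi$-manifold $N'\simeq Y$ with one handle for each cell, starting with the cells of $Y_0$. Put $N=N'\times[-1,1]$, and let $N_0\subset N$ be the part corresponding to $Y_0$. The pairs $(N,\partial N)$ and $(N_0,\partial N_0)$ are $k$-connected. So there is an exact sequence
\[
\pi_n(N,\partial N)\to\pi_n(X,\partial N)\to C\to0,
\]
where $C=\pi_n(X,N)$ is the free $\zz\pi$-module on the $n$-cells of $X$. A section $\phi:C\to\pi_n(X,\partial N)$ pulls $(\lambda,\mu)$ back to a form $q_\phi$. It lies in the group of $(-1)^k$-quadratic forms on $C$, that is, of sesquilinear forms modulo those of the shape $\beta-(-1)^k\beta^*$. If $q_\phi=0$, we can attach $n$-handles to $N$ and obtain the required manifold.

\smallskip\noindent\emph{The indeterminacy.} By the Hurewicz Theorem and duality, $\pi_n(N,\partial N)\cong H^k(Y;\zz\pi)$. The form $(\lambda,\mu)$ vanishes on the image of this module, and the element given by a $k$-cochain $v$ has intersection number $\pm\delta v(x)$ with $\phi(x)$. Hence, as $\phi$ varies, the $q_\phi$ fill out one coset of the subgroup $I$ generated by the classes $[u\otimes\delta v]$, where $u\in C^n(X;\zz\pi)$ and $v\in C^k(X;\zz\pi)$. Call this coset $\mathfrak o$. We must show that $\mathfrak o=0$.

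\smallskip\noindent\emph{First, $2\mathfrak o=0$.} The reflection $r$ of $N'\times[-1,1]$ commutes with the map to $X$ and changes the bundle isomorphism by a constant reflection. So it carries the immersed sphere of $x\in\pi_n(X,\partial N)$ to that of $r_*x$. It acts trivially on $C$ and reverses the local orientation of $\partial N$ at a base point in $\partial N'\times0$. Thus $r_*\phi$ is another section, and $q_{r_*\phi}=-q_\phi$.

\smallskip\noindent\emph{Second, $m\mathfrak o=0$.} By immersion theory \cite{hp}, the map $N_0\to X_0\simeq M_0$ is homotopic to an immersion of $\xi$-manifolds. Since $2k<\dim M_0$, we may assume that it embeds a spine, and hence, after shrinking, that it embeds $N_0$ in the interior of $M_0$. Let $E=M_0-\operatorname{int}N_0$. The pair $(E,\partial N_0)$ is $1$-connected, so by homotopy excision $\pi_n(E,\partial N_0)\to\pi_n(M_0,N_0)$ is onto. Thus the $n$-cells of $X_0$ are represented by disks in $E$, and $\lambda$, $\mu$ vanish on their boundary spheres. Now $N$ is obtained from $N_0$ by attaching handles along spheres of dimension $<k$. By general position these miss our immersed $k$-spheres, which therefore lie in $\partial N$. So there is a section $\phi$ such that $q_\phi$ vanishes on the summand of $C$ spanned by the cells of $X_0$. Such a form is a sum of classes $[u\otimes w]$ with $w\in C^n(X,X_0;\zz\pi)$. Each $mw$ is a coboundary, so $mq_\phi\in I$.

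Since $m$ is odd, $\mathfrak o=0$.
\end{proof}

\begin{Theorem}\label{t:upper}
Suppose that $d\ge3$ and $H_d(L;\zz/2)=0$, or that $d=2$ and $L$ is acyclic. Then $\sal S$ is homotopy equivalent to a $(2d+1)$-manifold.
\end{Theorem}
\begin{proof}
Take $M_0$ from Proposition~\ref{p:M0}. Its stable tangent bundle extends over $X=X_0\cup_L\cone L$. In the first case $H^d(L;\zz)$ is finite of odd order, and $H^n(X,X_0;\zz\pi)=H^d(L;\zz)\otimes\zz\pi$. So Proposition~\ref{p:odd} applies.

In the second case $\dim M_0=5$, so $L\to M_0$ is homotopic to an embedding. A regular neighborhood $R$ of $L$ is acyclic, so $\partial R$ is a homology $4$-sphere. By Kervaire \cite{ker}, every homology $4$-sphere bounds a compact contractible $5$-manifold. Replace $R$ by such a manifold. The result is homotopy equivalent to $M_0/R$, hence to $X$.
\end{proof}

\section{The action dimension of $A$}
We can now prove the Main Theorem.

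\begin{Theorem}\label{t:main}
Let $A$ be an Artin group whose nerve $L$ has dimension $d\ge1$. Then $\actdim A=2d+2$ if either
\begin{itemize}
\item $H_d(L;\zz/2)\neq0$, or
\item $d=2$ and $H^2(L;\zz)\neq0$.
\end{itemize}
In all other cases, $\actdim A\le2d+1$.
\end{Theorem}
\begin{proof}
By \cite{oai}, the Salvetti complex of every Artin group is aspherical. In particular, $\actdim A\le2d+2$. If $H_d(L;\zz/2)\neq0$, equality is \cite[Theorem 5.2]{dh}. If $d=2$ and $H^2(L;\zz)\neq0$, equality follows from Lemma~\ref{l:flats} and Theorem~\ref{t:lower}, applied to the flag complex $L_\oslash$.

Suppose neither condition holds. For $d\ge3$, apply Theorem~\ref{t:upper}. For $d=1$, the nerve is a forest, so it embeds in a tree and \cite[Theorem A(ii)]{dls} applies.

For $d=2$ we have $H^2(L;\zz)=0$, so $H_2(L;\zz)=0$ and $H_1(L;\zz)$ is free. Join the components of $L$ by a tree of arcs, and attach disks along edge loops representing a basis of $H_1$. This gives an acyclic $2$-complex, which we triangulate with $L$ as a full subcomplex. Let $L'$ be its barycentric subdivision relative to $L$. If a set of pairwise adjacent vertices of $L'$ meets $S$ in a simplex of $L$ or in $\emptyset$, then it is a simplex of $L'$. Extend the Coxeter matrix to the vertices of $L'$ by giving each new pair the label $2$ if it is an edge, and $\infty$ otherwise. The resulting Artin group $A'$ has nerve $L'$. It contains $A$, since killing the new generators is a retraction. By Theorem~\ref{t:upper}, $\actdim A\le\actdim A'\le5$.
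\end{proof}

\begin{corollary}\label{c:exact}
Suppose some vertex $v$ of $L_\oslash$ has $\widetilde H_{d-1}(\Lk v;\zz/2)\neq0$. (This holds, for instance, if $W_\gs$ is irreducible for some $d$-simplex $\gs$.) Then $\actdim A=2d+2$ in the two cases listed in Theorem~\ref{t:main}, and $\actdim A=2d+1$ otherwise.
\end{corollary}
\begin{proof}
By \cite[\S6]{ados}, the octahedralization of the star of $v$ is a $(2d-1)$-obstructor. So $\obdim A\ge2d+1$, by \cite[Theorem 4.4]{dh}.
\end{proof}

\begin{corollary}\label{c:gap}
Suppose $d=2$ and $H^2(L;\zz)$ is a nontrivial group of odd order. Then $\obdim A=5$, $\actdim A=6$ and $\actdim(A\times F_2)=7$.
\end{corollary}
\begin{proof}
The nerve of $A\times F_2$ is the suspension of $L$, so Theorem~\ref{t:main} gives $\actdim A=6$ and $\actdim(A\times F_2)\le7$. Since $L_\oslash$ carries a mod $p$ cycle, some vertex link contains a circuit. So $\obdim A\ge5$, as in the previous proof. By the product inequality of \cite{bkk},
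\[
7\le\obdim A+2\le\obdim(A\times F_2)\le\actdim(A\times F_2)\le7.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{aos} the analog of the Singer Conjecture for mod $p$ homology growth, $p$ odd, is disproved in dimension $7$. The starting point is a $7$-dimensional manifold model for a RAAG whose $3$-dimensional nerve has $H_3(L;\zz/p)\neq0$. By Theorem~\ref{t:main}, no Artin group with a $2$-dimensional nerve can play this role in dimension $5$.
\end{remark}

\end{document}
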